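\documentclass[eqsecnum,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost Null Phase Manifolds in Geometric Phase Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A null phase manifold in quantum-mechanical ray space is one on which every Bargmann invariant is positive, and it is known to lie in an isotropic totally geodesic submanifold. We obtain the sharp quantitative form of this characterization. If the three-point Bargmann phases of a family of states spanning $N$ dimensions are at most $\eps$, the family lies uniformly within a distance of order $\eps^{1/2}N^{1/4}$ of such a submanifold, and neither exponent can be improved. In a Hilbert space of dimension at least $2N$, the worst-case distance to a real projective subspace is asymptotic to $\frac12\eps^{1/2}N^{1/4}$ as $N\to\infty$ with $\eps\sqrt N\to0$. It tends to its largest possible value exactly when $\eps\sqrt N\to\infty$. For $m$-dimensional submanifolds with bounded $r$-th derivatives in an infinite-dimensional ray space, the optimal order is $\eps^{2r/(4r+m)}$.
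\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The geometric phase was first found in cyclic adiabatic evolution \cite{Berry}. It was then freed from adiabaticity \cite{AA} and from cyclicity \cite{SB}, and was finally recognized as a property of curves in ray space alone \cite{MS}. Two older ideas underlie this kinematic view. One is Pancharatnam's rule for comparing the phases of non-orthogonal states \cite{Pan}. The other is Bargmann's invariant of three rays \cite{Bar}, whose argument is, up to sign, the geometric phase of the geodesic triangle they determine.

The sides of that triangle may be replaced by null phase curves (NPC's), on which all Bargmann invariants are positive \cite{Rabei}. Submanifolds with the same property are called null phase manifolds (NPM's) \cite{MAEMMS}. Chaturvedi, Ercolessi, Ibort, Marmo, Morandi, Mukunda and Simon \cite{CEIMMMS} characterized them as the submanifolds of isotropic totally geodesic submanifolds containing no orthogonal pair of points. In particular, all the states of an NPM are real in one common basis.

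NPC's have since been studied in the Schwinger--Majorana representation \cite{Akh}, and the existence of a common real basis has become a subject of its own. Miyazaki and Matsumoto \cite{MM} showed its value for multiparameter estimation, and proposed measuring its failure by the distance to the nearest real family. Non-real Bargmann invariants are now used as witnesses of this failure \cite{FWNG,ZX}.

The characterization in \cite{CEIMMMS} requires the Bargmann phases to vanish exactly, whereas a measurement or an approximate calculation can only show that they are small. It is therefore natural to ask whether a manifold with phases at most $\eps$ must be close to an NPM. We show that the answer is governed by the single parameter $\eps\sqrt N$, where $N$ is the number of dimensions spanned by the states. When this parameter is small the distance is at most of order $\eps^{1/2}N^{1/4}$, and we find the best asymptotic constant. When it is large, a manifold with arbitrarily small phases can be almost as far from every real subspace as any set can be. Smoothness restores a bound independent of $N$, and we find its best exponent. At $\eps=0$ our construction reduces to that of \cite{CEIMMMS}.

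The closest earlier estimate known to us concerns the orthogonal Procrustes problem. Maystre et al.\ \cite{May} proved that two finite families in $\mathbb R^N$ whose inner products differ by $\eps$ in root mean square can be aligned by an orthogonal map, with root mean square error at most $(2N)^{1/4}\eps^{1/2}$; see also \cite{HLW}. Their argument rests on an inequality of Powers--St{\o}rmer type \cite{PS}, and our bounds (\ref{e:PS}) and (\ref{e:rank}) below are the counterpart of their estimate. Our problem needs more. The bound must hold at every point, the aligning map must be an antiunitary involution, and positivity must be restored. Moreover the hypothesis concerns triples of rays, and this lowers the optimal constant. We find that constant by combining weak regularity \cite{FK} with the argument of Mantel's theorem on triangle-free graphs \cite{Man}. Two further precedents should be mentioned. The fidelity between a density matrix and its transpose measures imaginarity in a fixed basis \cite{KDS}, and we use the same quantity for Gram matrices. A dependence on dimension also occurs in the stability of Wigner's theorem \cite{CW}.

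The paper is organized as follows. Section \ref{s:basic} fixes the notation and defines the two quantities to be compared. Section \ref{s:main} states the results and proves the upper bounds. Section \ref{s:ex} gives three families of examples, which supply the matching lower bounds. Section \ref{s:concl} indicates what remains open.

\section{Bargmann Invariants, Real Subspaces and NPM's}\label{s:basic}

Let $\mathcal H$ be a complex Hilbert space, with inner product $(\phi,\psi)$ linear in $\psi$. Write $\mathcal B$ for its unit sphere, $\mathcal R$ for the ray space, and $\pi(\psi)=\psi\psi^\dagger$ for the projection. The Fubini--Study distance is given by $\cos d(\pi(\phi),\pi(\psi))=|(\phi,\psi)|$. For matrices, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

The third-order Bargmann invariant is
\begin{equation}
\Delta_3(\psi_1,\psi_2,\psi_3)=(\psi_1,\psi_2)(\psi_2,\psi_3)(\psi_3,\psi_1)=\Tr(\rho_1\rho_2\rho_3),\qquad \rho_j=\pi(\psi_j).
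\end{equation}
For a non-empty set $M\subset\mathcal R$ of pairwise non-orthogonal rays we put
\begin{equation}
\beta(M)=\sup_{\rho_1,\rho_2,\rho_3\in M}\big|\arg\Tr(\rho_1\rho_2\rho_3)\big|,\qquad \arg\in(-\pi,\pi].
\end{equation}
This is the largest geometric phase of a geodesic triangle with vertices in $M$. Whenever $\beta(M)$ is written, non-orthogonality is understood, but no lower bound on the overlaps is assumed. We call $M$ a \emph{null phase set} if $\beta(M)=0$, so that an NPM is a submanifold which is a null phase set. As in \cite{CEIMMMS}, such a set is called \emph{totally geodesic} if it contains the shortest geodesic between any two of its points.

Throughout, $0\le\eps\le\pi/8$. Suppose that $\beta(M)\le\eps$. Fix $\psi_0$ above one point of $M$, and lift every other point to the unit vector $\psi$ with $(\psi_0,\psi)>0$. We call this the fiducial lift $\mathcal M_0$. For $\psi_j,\psi_k,\psi_l\in\mathcal M_0$, the angle $\theta_{jk}=\arg(\psi_j,\psi_k)$ equals $\arg\Delta_3(\psi_0,\psi_j,\psi_k)$. Hence
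\begin{equation}
\theta_{jk}=-\theta_{kj},\qquad |\theta_{jk}|\le\eps,\qquad |\theta_{jk}+\theta_{kl}+\theta_{lj}|\le\eps. \label{e:theta}
\end{equation}
For the last inequality, note that the sum is congruent to $\arg\Delta_3(\psi_j,\psi_k,\psi_l)$ modulo $2\pi$ and has modulus at most $3\eps<\pi$.

A \emph{conjugation} is an antiunitary operator $\Theta$ with $\Theta^2=1$. Its fixed vectors form a real subspace $L_\Theta$, and $\mathcal H=L_\Theta\oplus iL_\Theta$ is an orthogonal decomposition for the scalar product $\re(\cdot,\cdot)$. The rays of $L_\Theta$ form a real projective subspace $\mathcal R_\Theta\subset\mathcal R$, which is Lagrangian and has vanishing second fundamental form. The form
\begin{equation}
b_\Theta(\phi,\psi)=(\Theta\phi,\psi)
\end{equation}
is symmetric and complex bilinear. Since $(1+\Theta)/2$ projects onto $L_\Theta$, every $\psi\in\mathcal B$ obeys
\begin{equation}
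\dist(\psi,L_\Theta)^2=\tfrac14\|\psi-\Theta\psi\|^2=\tfrac12\big(1-\re b_\Theta(\psi,\psi)\big). \label{e:vec}
\end{equation}
Optimizing over the phase of $\psi$ gives, for $\rho=\pi(\psi)$,
\begin{equation}
\sin d(\rho,\mathcal R_\Theta)=\min_\varphi\dist(e^{i\varphi}\psi,L_\Theta),\qquad \cos 2d(\rho,\mathcal R_\Theta)=|b_\Theta(\psi,\psi)|. \label{e:ray}
\end{equation}
We measure the departure of $M$ from reality by
\begin{equation}
D(M)=\inf_\Theta\ \sup_{\rho\in M}d(\rho,\mathcal R_\Theta)\in[0,\pi/4].
\end{equation}
Every null phase set lies in some $\mathcal R_\Theta$, so a lower bound on $D(M)$ also bounds the distance of $M$ from every NPM. Finally, for $2\le N\le\dim\mathcal H$, let
\begin{equation}
D_N(\eps)=\sup\{D(M)\mid \beta(M)\le\eps,\ \text{the rays of $M$ span at most $N$ complex dimensions}\}.
\end{equation}
The result of \cite{CEIMMMS} gives $D_N(0)=0$. We now turn to $\eps>0$.

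\section{Almost Null Phase Sets and Isotropic Totally Geodesic Submanifolds}\label{s:main}

We begin by collecting the four statements to be proved.

\medskip\noindent\textbf{(A)} \emph{Let $M$ span at most $N$ dimensions, let $\beta(M)\le\eps$, and put $\delta=(2N)^{1/4}(\sin\eps)^{1/2}$. Then $\sin D(M)\le\delta$. If $\delta\le1/3$, there is a totally geodesic null phase set $P$, contained in some $\mathcal R_\Theta$, with $\sin d(\rho,P)\le2\delta$ for all $\rho\in M$. The order is optimal: for all $N\geq2$ and all $\eps$,}
\begin{equation}
\tfrac14\min\{1,\eps^{1/2}N^{1/4}\}\le D_N(\eps)\le\tfrac43\min\{1,\eps^{1/2}N^{1/4}\}. \label{e:A}
\end{equation}

\noindent\textbf{(B)} \emph{If $\dim\mathcal H\ge2N$ and $\eps>0$, then}
\begin{equation}
\frac{D_N(\eps)}{\eps^{1/2}N^{1/4}}\longrightarrow\frac12\qquad\text{as } N\to\infty,\ \ \eps\sqrt N\to0. \label{e:B}
\end{equation}

\noindent\textbf{(C)} \emph{If $\dim\mathcal H\ge2N$, then}
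\begin{equation}
\cos 2D_N(\eps)\ge\Big(1+\sqrt{2N}\,\frac{\sin\eps}{\sqrt{\cos2\eps}}\Big)^{-1}, \label{e:C}
\end{equation}
\emph{and along any sequence of pairs $(N,\eps)$ we have $D_N(\eps)\to\pi/4$ if and only if $\eps\sqrt N\to\infty$.}

\medskip\noindent\textbf{(D)} \emph{Let $m,r\ge1$ be integers. Let $f:[0,1]^m\to\mathcal B$ be of class $C^r$, with all partial derivatives of order $r$ bounded in norm by $\Lambda$. Suppose that $M=\pi(f([0,1]^m))$ obeys $\beta(M)\le\eps$. Then, whatever the dimension of its span, the conclusions of} (A) \emph{about $D(M)$ and $P$ hold with}
\begin{equation}
\delta=c_{m,r}\big(\eps^{1/2}+\Lambda^{m/(4r+m)}\,\eps^{2r/(4r+m)}\big), \label{e:D}
\end{equation}
\emph{where $c_{m,r}$ depends only on $m$ and $r$. If $\dim\mathcal H=\infty$, the exponent $2r/(4r+m)$ cannot be increased, even for embedded $M$.}

\medskip
The lower bounds in (A)--(C) hold in every $\mathcal H$ of dimension at least $N$. They are realized by smoothly embedded balls of any prescribed dimension between $1$ and $2N-2$. All lower bounds are proved in Sect.~\ref{s:ex}; the rest of this section proves the upper bounds.

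We first need some facts about Gram matrices. Let $\mathcal M\subset\mathcal B$ be any lift of $M$, with closed linear span $\mathcal H_0$. An \emph{ensemble} $p$ is a finite list of vectors $\psi_j\in\mathcal M$ with probabilities $p_j>0$. Its weighted Gram matrix is
\begin{equation}
G_{jk}=\sqrt{p_jp_k}\,(\psi_j,\psi_k),\qquad G=R+iK,
\end{equation}
with $R$ and $K$ real. The matrices $G$, $\overline G$ and $R$ are positive semidefinite with unit trace. Define
\begin{equation}
F_p=\big\|G^{1/2}\,\overline G^{1/2}\big\|_1,\qquad F=\inf_pF_p,\qquad \kappa=\sup_p\|K\|_1.
\end{equation}
The Powers--St{\o}rmer inequality \cite{PS} states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive semidefinite $A,B$. Taking $A=G$ and $B=\overline G$, we obtain
\begin{equation}
1-F_p\le1-\Tr\big(G^{1/2}\overline G^{1/2}\big)\le\|K\|_1,\qquad\text{and so}\qquad 1-F\le\kappa. \label{e:PS}
\end{equation}

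The number $F$ is defined through averages, but it controls all the vectors of $\mathcal M$ at once. We claim that there is a conjugation $\Theta$ of $\mathcal H$ such that, for every $\psi\in\mathcal M$,
\begin{equation}
\dist(\psi,L_\Theta)^2\le
\begin{cases}
1-F&\text{in all cases,}\\
(1-F)/2&\text{if }\dim\mathcal H_0^\perp\ge\dim\mathcal H_0.
\end{cases} \label{e:key}
\end{equation}

To prove this, let $\mathcal K$ be the set of symmetric complex bilinear forms $b$ on $\mathcal H_0$ with $|b(\phi,\psi)|\le\|\phi\|\,\|\psi\|$. It is convex, and compact for pointwise convergence. Given an ensemble, choose an orthonormal basis of the span of its vectors, and let $W$ be the matrix with columns $\sqrt{p_j}\,\psi_j$. Then $\sum_jp_jb(\psi_j,\psi_j)=\Tr(bWW^T)$, where $b$ also denotes the matrix of the form.

The maximum of $\re\Tr(bWW^T)$ over all contractions $b$ is $\|WW^T\|_1$. Since $WW^T$ is symmetric, we may replace a maximizer by $(b+b^T)/2$, and then extend it by zero to an element of $\mathcal K$. The polar decomposition $W=VG^{1/2}$ gives
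\[
WW^T=VG^{1/2}\overline G^{1/2}V^T,\qquad G^{1/2}\overline G^{1/2}=V^\dagger WW^T\overline V,
\]
so these two matrices have the same trace norm. Thus
\begin{equation}
\max_{b\in\mathcal K}\ \sum_jp_j\re b(\psi_j,\psi_j)=F_p\ge F. \label{e:dual}
\end{equation}
By the minimax theorem \cite{Sion}, for each finite subset of $\mathcal M$ some $b\in\mathcal K$ obeys $\re b(\psi,\psi)\ge F$ on that subset. By compactness, a single $b$ does so on all of $\mathcal M$. Write $b(\phi,\psi)=(T\phi,\psi)$. Then $T$ is an antilinear contraction of $\mathcal H_0$, it is self-adjoint for the real scalar product $\re(\cdot,\cdot)$, and
\begin{equation}
\re(T\psi,\psi)\ge F\qquad\text{for all }\psi\in\mathcal M. \label{e:T}
\end{equation}

It remains to pass from $T$ to a conjugation. Extend $T$ by zero to $\mathcal H$, and let $E_+$, $E_-$, $E_0$ be its real spectral subspaces for $(0,1]$, $[-1,0)$, $\{0\}$. Since $Ti=-iT$, we have $iE_+=E_-$, and $E_0$ is a complex subspace. Let $L$ be the sum of $E_+$ and the closed real span of a complex orthonormal basis of $E_0$. Then $\mathcal H=L\oplus iL$ orthogonally, so $L=L_\Theta$ for a conjugation $\Theta$. The real orthogonal projection $P_L$ onto $L$ obeys $P_L\ge T$. Therefore $\|P_L\psi\|^2\ge F$ on $\mathcal M$, which is the first line of (\ref{e:key}).

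For the second line we use the standard unitary dilation of a contraction. Identify a subspace $\mathcal H_1\subset\mathcal H_0^\perp$ antiunitarily with $\mathcal H_0$, so that $i(\phi\oplus\chi)=i\phi\oplus(-i\chi)$ on $\mathcal H_0\oplus\mathcal H_1$. The operator $S=(1-T^2)^{1/2}$ on $\mathcal H_0$ commutes with $T$ and with $i$. Hence
\begin{equation}
\Theta(\phi\oplus\chi)=(T\phi+S\chi)\oplus(S\phi-T\chi)
\end{equation}
is a real orthogonal involution anticommuting with $i$, that is, a conjugation. Extend it by any conjugation of the remaining orthogonal complement. On $\mathcal H_0$ we have $\re b_\Theta(\psi,\psi)=\re(T\psi,\psi)$, and (\ref{e:vec}) and (\ref{e:T}) complete the proof of (\ref{e:key}). $\Box$

\medskip
From here on $\beta(M)\le\eps$, and $\mathcal M=\mathcal M_0$ is the fiducial lift. Suppose that $\dist(\psi,L_\Theta)\le\delta\le1/3$ on $\mathcal M_0$. Projecting onto $L_\Theta$ need not produce a null phase set, because small overlaps may change sign. The following shift corrects this.

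Write $\psi=x+iy$ with $x,y\in L_\Theta$ and $\|y\|\le\delta$, and let $x_0$ be the real part of $\psi_0$. By (\ref{e:theta}), $(x,x')+(y,y')=\re(\psi,\psi')>0$ for any two vectors of $\mathcal M_0$. Thus $(x,x')>-\delta^2$. Put
\begin{equation}
\widetilde x=x+\lambda x_0,\qquad \lambda=\frac{\delta}{1-\delta}.
\end{equation}
Since $\|x_0\|^2\ge1-\delta^2$,
\begin{equation}
(\widetilde x,\widetilde x')>-\delta^2-2\lambda\delta^2+\lambda^2(1-\delta^2)=\lambda^2-\delta^2(1+\lambda)^2=0.
\end{equation}
Let $P\subset\mathcal R_\Theta$ consist of the rays of all finite positive combinations of the vectors $\widetilde x$. Any two such combinations have positive overlap, so $P$ is a null phase set. The geodesic between two vectors in phase consists of their normalized non-negative combinations, so $P$ is totally geodesic. Finally,
\begin{equation}
\sin d(\pi(\psi),P)\le\|\psi-\widetilde x\|\le(\delta^2+\lambda^2)^{1/2}\le2\delta. \label{e:P}
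\end{equation}
In finite dimensions $P$ is a convex region, possibly with boundary, in a real projective subspace.

By (\ref{e:ray}), (\ref{e:PS}), (\ref{e:key}) and (\ref{e:P}), the conclusions of (A) about $D(M)$ and $P$ hold for any $\delta\ge\sqrt\kappa$. If $\eps=0$ then $\kappa=0$, with no restriction on the span. In that case $P$ is the positive hull of the in-phase lift, and we recover the construction of \cite{CEIMMMS}.

If $M$ spans at most $N$ dimensions, then $K=(G-\overline G)/2i$ has rank at most $2N$. Also $|K_{jk}|\le\sqrt{p_jp_k}\sin\eps$ by (\ref{e:theta}). Therefore
\begin{equation}
\|K\|_1\le\sqrt{2N}\,\|K\|_2\le\sqrt{2N}\,\sin\eps. \label{e:rank}
\end{equation}
This gives the value of $\delta$ in (A). The upper bound in (\ref{e:A}) follows because $D\le(\pi/\sqrt8)\sin D$ on $[0,\pi/4]$, and $2^{1/4}\pi/\sqrt8<4/3$. $\Box$

\medskip
To obtain (\ref{e:C}) we keep the moduli of the overlaps. We have $K_{jk}=R_{jk}\tan\theta_{jk}$, and
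\begin{equation}
\|R\|_2^2-\|K\|_2^2=\Tr(G\overline G)=\big\|G^{1/2}\overline G^{1/2}\big\|_2^2\le F_p^2.
\end{equation}
Hence $\|K\|_2^2\le\tan^2\!\eps\,(\|K\|_2^2+F_p^2)$, or $\|K\|_2\le F_p\sin\eps/\sqrt{\cos2\eps}$. By (\ref{e:PS}) and the rank bound,
\[
1-F_p\le\sqrt{2N}\,F_p\,\frac{\sin\eps}{\sqrt{\cos2\eps}}.
\]
The second line of (\ref{e:key}) gives $\cos2D(M)\ge F$, and (\ref{e:C}) follows. In particular $D_N(\eps)$ stays away from $\pi/4$ while $\eps\sqrt N$ is bounded. $\Box$

\medskip
For (D), suppose that every vector above $M$ lies within distance $w$ of a complex subspace $V$ of dimension at most $n$. This condition does not depend on the lift. Splitting the vectors along $V$ and $V^\perp$ gives $G=G_V+G_\perp$, where $G_V$ has rank at most $n$, $G_\perp\ge0$ and $\Tr G_\perp\le w^2$. So $K$ is within trace distance $w^2$ of the matrix $\im G_V$, which has rank at most $2n$. By Mirsky's theorem on best low-rank approximation \cite{Mir}, the singular values of $K$ beyond the first $2n$ sum to at most $w^2$. The first $2n$ sum to at most $\sqrt{2n}\,\|K\|_2$. Thus
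\begin{equation}
\kappa\le\sqrt{2n}\,\sin\eps+w^2. \label{e:width}
\end{equation}

Divide $[0,1]^m$ into $q^m$ equal cubes. On each, approximate $f$ by its Taylor polynomial of degree $r-1$ at a corner, and let $V$ be spanned by all the coefficients. We may then take
\[
n=\binom{m+r-1}{m}q^m,\qquad w=\frac{\Lambda}{r!}\Big(\frac mq\Big)^r.
\]
Up to a constant depending on $m$ and $r$, (\ref{e:width}) bounds $\kappa$ by $\eps q^{m/2}+\Lambda^2q^{-2r}$. The choice $q=1+\lfloor(\Lambda^2/\eps)^{2/(4r+m)}\rfloor$ gives (\ref{e:D}). $\Box$

\medskip
We come to the constant in (B). The estimates so far give $2^{-1/4}$ in place of $1/2$, because they ignore the last condition in (\ref{e:theta}). That condition restricts how much the phases can fluctuate, in the following sense. Let $\langle\cdot\rangle$ denote the average over indices $j,k,l$ drawn independently from a finite probability distribution.

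\medskip\noindent\emph{For every $\eta>0$ there is an integer $J=J(\eta)$ with the following property. Let $\tau_{jk}=-\tau_{kj}$ obey $|\tau_{jk}|\le1$ and $|\tau_{jk}+\tau_{kl}+\tau_{lj}|\le1$ for all $j,k,l$. Then there are a partition of the indices into at most $J$ classes, and numbers $s_{jk}\in[-1,1]$ depending only on the classes of $j$ and $k$, such that}
\begin{equation}
\big\langle(\tau_{jk}-s_{jk})^2\big\rangle\le\tfrac18+\eta. \label{e:mantel}
\end{equation}

For the proof, let $h$ be the reciprocal of a large integer. Round $\tau$ towards zero to a multiple $\tau'$ of $h$. Then $\tau'$ is antisymmetric, its values lie in a grid of $z=1+2/h$ points, and its sums around triangles have modulus at most $1+3h$. For each grid value $a$, let $I_a(j,k)$ be the indicator of $\tau'_{jk}=a$. Given a partition, let $\mu_a(j,k)$ be the conditional average of $I_a$ over the product of the classes of $j$ and $k$. Thus $\mu_a\ge0$, $\sum_a\mu_a=1$ and $\mu_a(j,k)=\mu_{-a}(k,j)$.

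Put $\xi=h/z$ and $\gamma=h\xi^3/(3z^3)$. There is a partition into at most $4^{1/\gamma^2}$ classes such that
\begin{equation}
\big|\big\langle(I_a-\mu_a)(j,k)\,u(j)\,v(k)\big\rangle\big|\le\gamma \label{e:reg}
\end{equation}
for all $a$ and all functions $u,v$ with values in $[0,1]$. This is the weak regularity argument of \cite{FK}, which we recall. If (\ref{e:reg}) fails, then by bilinearity it fails for the indicators $u,v$ of two sets. Refine the partition by these sets. The new average $\mu_a'$ obeys $|\langle(\mu_a'-\mu_a)uv\rangle|>\gamma$, so $\langle\mu_a'^2\rangle-\langle\mu_a^2\rangle=\langle(\mu_a'-\mu_a)^2\rangle>\gamma^2$. No other term of $\sum_a\langle\mu_a^2\rangle$ decreases, and this sum is at most $1$. Starting from the trivial partition, the process therefore stops within $1/\gamma^2$ steps.

Call a triple of grid values forbidden if $|a+b+c|>1+3h$. For such a triple, $I_a(j,k)I_b(k,l)I_c(l,j)$ vanishes identically. Replace the three factors by their averages one at a time, each time applying (\ref{e:reg}) with the remaining index fixed. This gives
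\begin{equation}
\big\langle\mu_a(j,k)\,\mu_b(k,l)\,\mu_c(l,j)\big\rangle\le3\gamma\qquad\text{for forbidden }(a,b,c). \label{e:count}
\end{equation}

The set $\{a\mid\mu_a(j,k)\ge\xi\}$ is non-empty, since $z\xi<1$. Let $[s_{jk}-\sigma_{jk},\,s_{jk}+\sigma_{jk}]$ be the smallest interval containing it. Then $\sigma_{jk}=\sigma_{kj}\in[0,1]$. The probability that $\tau'_{jk}$ lies outside this interval is at most $z\xi=h$, so
\begin{equation}
\big\langle(\tau'_{jk}-s_{jk})^2\big\rangle\le\langle\sigma_{jk}^2\rangle+4h. \label{e:var}
\end{equation}

Suppose that $\sigma_{jk}+\sigma_{kl}+\sigma_{lj}>1+3h$. The sum of the three upper endpoints then exceeds the sum of the three lower endpoints by more than $2(1+3h)$. So one of these two triples of endpoints is forbidden, and its product of $\mu$'s is at least $\xi^3$. By (\ref{e:count}), the triples $(j,k,l)$ for which this happens have probability at most $3\gamma z^3/\xi^3=h$. Consequently
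\begin{equation}
\big\langle\sigma_{jk}(\sigma_{jk}+\sigma_{kl}+\sigma_{lj})\big\rangle\le(1+3h)\langle\sigma_{jk}\rangle+3h.
\end{equation}
We now argue as in Mantel's theorem. By the Cauchy--Schwarz inequality, both $\langle\sigma_{jk}\sigma_{kl}\rangle$ and $\langle\sigma_{jk}\sigma_{lj}\rangle$ are at least $\langle\sigma_{jk}\rangle^2$. Hence
\begin{equation}
\langle\sigma_{jk}^2\rangle\le(1+3h)\langle\sigma_{jk}\rangle-2\langle\sigma_{jk}\rangle^2+3h\le\tfrac18(1+3h)^2+3h.
\end{equation}
Together with (\ref{e:var}) and $|\tau-\tau'|\le h$, this proves (\ref{e:mantel}) once $h$ is small enough in terms of $\eta$. $\Box$

\medskip
Apply (\ref{e:mantel}) to an ensemble, with $\tau_{jk}=\theta_{jk}/\eps$, and put $A_{jk}=R_{jk}\tan(\eps s_{jk})$. Since $R\ge0$, its block belonging to two classes of total probabilities $p',p''$ has trace norm at most $\sqrt{p'p''}$. Summing over the blocks gives $\|A\|_1\le J\tan\eps$. Further,
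\[
|K_{jk}-A_{jk}|\le\sqrt{p_jp_k}\;\frac{\eps\,|\tau_{jk}-s_{jk}|}{\cos^2\eps},
\qquad\text{so}\qquad
\|K-A\|_2\le\frac{\eps\,(\frac18+\eta)^{1/2}}{\cos^2\eps}.
\]
Write $\|K\|_1=\Tr(U^\dagger K)$, where $U$ is a partial isometry of rank at most $2N$. Then $\|K\|_1\le\|A\|_1+\sqrt{2N}\,\|K-A\|_2$, and so
\begin{equation}
\kappa\le J(\eta)\tan\eps+\frac{\eps\sqrt N}{2}\,\frac{(1+8\eta)^{1/2}}{\cos^2\eps}. \label{e:sharp}
\end{equation}
If $\dim\mathcal H\ge2N$, then $\sin^2D(M)\le\kappa/2$ by (\ref{e:key}). Divide by $\eps\sqrt N$, let $N\to\infty$ with $\eps\sqrt N\to0$, and then let $\eta\to0$. The upper limit of the ratio in (\ref{e:B}) is thus at most $1/2$. $\Box$

\section{Illustrative Examples}\label{s:ex}

We now show that the bounds just obtained are sharp. Let $\eps>0$, and let $e_0,e_1,\dots,e_n$ be orthonormal. In this section $\langle\cdot\rangle$ denotes the uniform average over a finite set of vectors $u$.

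The first example mirrors the extremal case of Mantel's theorem, which is a complete bipartite graph. Let $H$ be a real Hadamard matrix of order $n$, and put $g_k=n^{-1/2}\sum_{j=1}^nH_{jk}e_j$. Consider the $2n$ unit vectors
\begin{equation}
\mathcal U=\{e_1,\dots,e_n\}\cup\{ig_1,\dots,ig_n\}. \label{e:U}
\end{equation}
Overlaps within either half are $0$ or $1$, and overlaps between the halves are $\pm i/\sqrt n$. Let $\Pi$ be the projection onto the span of $\mathcal U$. Since the $g_k$ are a real orthogonal transform of the $e_j$,
\begin{equation}
\langle uu^\dagger\rangle=\Pi/n,\qquad \langle b(u,u)\rangle=0\quad\text{for every complex bilinear form }b. \label{e:iso}
\end{equation}

For $0<t\le1/4$, let $\Sigma$ be the star formed by the rays of the vectors
\begin{equation}
e_0+s\sqrt t\,u,\qquad u\in\mathcal U,\quad -1\le s\le1.
\end{equation}
Two of these vectors have positive overlap if they come from the same half of $\mathcal U$. Otherwise their overlap is $1\pm iss't/\sqrt n$. Among any three of them, two come from the same half, so
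\begin{equation}
\beta(\Sigma)\le2\arctan(t/\sqrt n). \label{e:betaH}
\end{equation}

Let $b=b_\Theta$ for an arbitrary conjugation of $\mathcal H$, and put $b_0=b(e_0,e_0)$. At the tips $\psi=(e_0\pm\sqrt t\,u)/\sqrt{1+t}$ of the star,
\[
(1+t)\,b(\psi,\psi)=b_0\pm2\sqrt t\,b(e_0,u)+t\,b(u,u).
\]
Bessel's inequality for the unit vector $\Theta e_0$ gives $\langle|b(e_0,u)|^2\rangle\le(1-|b_0|^2)/n$. Averaging over $u$ and over the sign, and using (\ref{e:iso}) and $4t\le n$, we find
\begin{equation}
(1+t)^2\big\langle|b(\psi,\psi)|^2\big\rangle\le|b_0|^2+t^2+\frac{4t}{n}\big(1-|b_0|^2\big)\le1+t^2.
\end{equation}
By (\ref{e:ray}), some tip therefore obeys $\sin^22d(\pi(\psi),\mathcal R_\Theta)\ge2t/(1+t)^2$. Since $\Theta$ was arbitrary,
\begin{equation}
D(\Sigma)\ge\frac{\sqrt{t/2}}{1+t}. \label{e:lowH}
\end{equation}

Choose $t=\min\{1/4,\eps\sqrt n/2\}$, so that $\beta(\Sigma)<\eps$ by (\ref{e:betaH}). If $n$ is the largest power of two not exceeding $N-1$, then $n\ge N/2$ and $t\ge\frac14\min\{1,\eps\sqrt N\}$. Now (\ref{e:lowH}) gives the lower bound in (\ref{e:A}).

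For (B) we use that Hadamard matrices of orders $2$ and $12$ exist, so tensor products give all the orders $2^a12^c$. As $\log12/\log2$ is irrational, the ratio of consecutive such orders tends to $1$. We may therefore take $n\le N-1$ with $n/N\to1$. When $\eps\sqrt N\to0$, (\ref{e:lowH}) becomes $D(\Sigma)\ge(\frac12-o(1))\,\eps^{1/2}N^{1/4}$. This completes the proofs of (A) and (B). $\Box$

\medskip
The second example shows that stability fails completely when $\eps\sqrt N\to\infty$. Let $n$ be the largest prime below $N$. For large $N$ it is odd, and $n\ge N/2$ by Bertrand's postulate. We use the vectors of the standard mutually unbiased bases \cite{WF},
\begin{equation}
u_{ac}=n^{-1/2}\sum_{j=1}^ne^{2\pi i(aj^2+cj)/n}\,e_j,\qquad a,c\in\mathbb Z_n.
\end{equation}
Distinct vectors have overlaps of modulus $0$ or $1/\sqrt n$. Put $t=\sqrt n\,\sin(\eps/4)$, and let $\Sigma$ consist of the rays of $e_0+s\sqrt t\,u_{ac}$ with $0\le s\le1$. All overlaps of these vectors are non-zero, with arguments of modulus at most $\eps/4$. Hence $\beta(\Sigma)<\eps$.

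Modulo $n$, the numbers $j+k$ and $j^2+k^2$ determine the unordered pair $\{j,k\}$. For any $b=b_\Theta$, averaging over $a$ and $c$ therefore gives
\begin{equation}
\big\langle|b(u,u)|^2\big\rangle\le\frac2{n^2}\sum_{j,k=1}^n|b(e_j,e_k)|^2\le\frac2n.
\end{equation}
Taking a tip with $|b(u,u)|\le\sqrt{2/n}$ in (\ref{e:ray}), we obtain
\begin{equation}
\cos2D(\Sigma)\le\frac{1+2\sqrt t+t\sqrt{2/n}}{1+t}.
\end{equation}
When $\eps\sqrt N\to\infty$, both $t$ and $n$ tend to infinity, so $D(\Sigma)\to\pi/4$. This completes the proof of (C). $\Box$

\medskip
Both stars can be replaced by manifolds. Each is a compact connected subset of $CP^{N-1}$, with no orthogonal pair and with $\beta(\Sigma)<\eps$. By continuity it has a connected open neighbourhood $O$ in $CP^{N-1}$ with $\beta(O)\le\eps$. The diffeomorphisms of a connected manifold of dimension at least two act transitively on finite tuples of distinct points \cite{MV}. Starting from any small ball in $O$, we thus obtain a smoothly embedded closed ball in $O$, of any dimension from $1$ to $2N-2$, which contains all the tips. Our lower bounds used only the tips, so they hold for this ball.

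The third example has bounded derivatives, and settles the exponent in (D). Let $\dim\mathcal H=\infty$, and take an integer $q$ with $q^m\ge16(m+1)$. Let $n$ be the largest power of two with $2n\le q^m$, so that $n>q^m/4\ge4(m+1)$. Assign to the vectors $u$ of (\ref{e:U}) distinct cubes $q^{-1}(\nu_u+[0,1]^m)$ in the division of $[0,1]^m$ into $q^m$ equal cubes. Fix a smooth function $\chi$ with values in $[0,1]$, supported in the open unit cube and equal to $1$ at its centre. With further orthonormal vectors $e_1',\dots,e_m'$, orthogonal to $e_0,\dots,e_n$, define
\begin{equation}
v(x)=e_0+\sum_{a=1}^mx_ae_a'+q^{-r}\sum_{u\in\mathcal U}\chi(qx-\nu_u)\,u,\qquad f(x)=\frac{v(x)}{\|v(x)\|}.
\end{equation}
We have $1\le\|v\|^2\le m+2$. The derivatives of $f$ up to order $r$ are bounded independently of $q$. The map $\pi\circ f$ is an embedding, because the ray determines $x_a=(e_a',f)/(e_0,f)$. The overlap $(v(x),v(x'))$ has real part at least $1$, and imaginary part of modulus at most $q^{-2r}/\sqrt n$. The image $M$ therefore obeys
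\begin{equation}
\beta(M)\le6\,q^{-2r-m/2}. \label{e:betaS}
\end{equation}

Suppose that $\sin d(\rho,\mathcal R_\Theta)\le\delta$ on $M$. Multiplying $\Theta$ by a phase does not change $\mathcal R_\Theta$, so we may assume that $f(0)=e_0$ is within $\delta$ of $L_\Theta$. For each $x$, some $e^{i\varphi}f(x)$ is also within $\delta$ of $L_\Theta$. The overlap of two such unit vectors has imaginary part of modulus at most $2\delta$, while $(e_0,f(x))\ge(m+2)^{-1/2}$. Hence $|\sin\varphi|\le2\delta\sqrt{m+2}$, and
\begin{equation}
\dist(f(x),L_\Theta)\le\delta+|\sin\varphi|\le\big(1+2\sqrt{m+2}\big)\,\delta\qquad\text{for all }x. \label{e:fix}
\end{equation}

Let $V$ be the span of $e_0,e_1',\dots,e_m'$, and let $Q$ be the projection onto $(V+\Theta V)^\perp$. It commutes with $\Theta$, and its kernel has dimension at most $2(m+1)$. By (\ref{e:iso}),
\begin{equation}
\big\langle\|(1-\Theta)Qu\|^2\big\rangle=2\big\langle\|Qu\|^2\big\rangle-2\re\big\langle b_\Theta(Qu,Qu)\big\rangle\ge2\Big(1-\frac{2(m+1)}n\Big)\ge1.
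\end{equation}
Choose $u$ with $\|(1-\Theta)Qu\|\ge1$, and let $x$ be the centre of its cube. There $Qf(x)=q^{-r}Qu/\|v(x)\|$, so
\begin{equation}
2\dist(f(x),L_\Theta)\ge\|(1-\Theta)Qf(x)\|\ge\frac{q^{-r}}{\sqrt{m+2}}.
\end{equation}
Comparing with (\ref{e:fix}) gives $D(M)\ge c\,q^{-r}$, where $c>0$ depends only on $m$. For small $\eps$, take the least $q$ for which the right-hand side of (\ref{e:betaS}) is at most $\eps$. Then $\beta(M)\le\eps$ and $D(M)\ge c'\eps^{2r/(4r+m)}$, with $c'>0$ and $\Lambda$ depending only on $m$ and $r$. This completes the proof of (D). $\Box$

\section{Concluding Remarks}\label{s:concl}

The exact characterization of NPM's ties together the symplectic and metric structures of ray space. The results above give the rate at which one controls the other: phases of size $\eps$ allow a displacement of order $\eps^{1/2}N^{1/4}$ from the nearest NPM, and no more. Without a bound on dimension or smoothness they allow the largest displacement possible. For curves of bounded length in an infinite-dimensional ray space, (D) with $m=r=1$ gives the optimal order $\eps^{2/5}$.

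These statements can also be read in terms of symmetry. By (\ref{e:ray}), the distance between $\rho$ and $\Theta\rho\Theta$ is twice the distance from $\rho$ to $\mathcal R_\Theta$. Thus $2D(M)$ is the accuracy with which a single conjugation can fix all the states of $M$. Small three-point phases guarantee such an approximate time-reversal symmetry precisely when $\eps\sqrt N$ is small.

Three questions remain open. First, the constant $1/2$ was obtained with $\dim\mathcal H\ge2N$. When $\dim\mathcal H=N$, the first line of (\ref{e:key}) with (\ref{e:sharp}), and our first example, only place the limit points of the ratio in (\ref{e:B}) between $1/2$ and $1/\sqrt2$. Second, that constant refers to the distance from a real projective subspace; for the distance from a null phase set we have determined the order but not the constant. Third, we have bounded, but not determined, the behaviour of $D_N(\eps)$ when $\eps\sqrt N$ tends to a finite positive limit.

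\end{document}
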